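\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ep}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\TV}{TV}
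\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Adaptive Confidence Sets for Optimal Transport Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of honest adaptive $L^2$ confidence balls for the Brenier
map between two sampled distributions in dimension $d\geq3$. Suppose that the
source density is bounded below and that coverage is required for all maps of
smoothness $r$. Then the optimal radius in the H\"utter--Rigollet model of
smoothness $s\geq r$ has order $\max\{n^{-s/(2s-2+d)},n^{-2r/(4r-4+d)}\}$, so
adaptation is possible exactly when $s(d-4)\leq2r(d-2)$. Neither density needs
to be smooth. For $r=1$, coverage holds at every sample size for every target
in a given ball. We also construct balls that are valid for every source on the
unit cube. For rough sources, such balls cannot shrink with an exponent larger
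than $\min\{\frac14+\frac1{2d},\frac18+\frac1d,\frac2d\}$, even at the identity
map. We attain this exponent at all sufficiently smooth maps when $d\geq5$, and
in the limit of high smoothness when $d=3,4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}

An estimated transport map is hard to check. A fitted regression function can
be compared with held-out responses, but in a transport problem the two samples
are unpaired and no value of the true map is ever seen. The fast rates in the
literature assume that the true map is smooth and strongly monotone, and these
hypotheses concern the very object being estimated. We ask whether the data can
certify the error. That is, we look for a confidence set that stays valid when
the hypotheses fail and shrinks at the optimal rate when they hold.

We observe independent samples
\begin{equation}\label{eq:data}
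 X_1,\ldots,X_n\sim P,\qquad Y_1,\ldots,Y_n\sim Q,
\end{equation}
where $P$ lives on $\Omega=[0,1]^d$ and $Q$ has bounded support in $\R^d$. If
$P$ has a density $p$, the optimal coupling for the quadratic cost is induced
by the gradient $T=\nabla\phi$ of a convex function \cite{Brenier}. H\"utter
and Rigollet \cite{HR} considered densities $p$ that are bounded above and
below, and strongly monotone maps $T$ of H\"older smoothness $s>1$. For
$d\geq3$ they showed that the minimax error in $L^2(P)$ is, up to logarithms,
\begin{equation}\label{eq:eps}
 \eps_n(s)=n^{-s/(2s-2+d)}.
\end{equation}
For $d\leq2$ the exponent does not depend on $s$, so we assume $d\geq3$.

If this model is trusted and $s$ is known, a ball of radius about $\eps_n(s)$
is valid. We study how small a ball can be at $s$-smooth maps when it must also
cover over a larger class. The larger class may contain all maps of a lower
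smoothness $r$, all targets $Q$, or all pairs $(P,Q)$.

\subsection{The rough-density obstacle and our contribution}

Let $\psi$ be a strongly convex candidate for $\phi$. Pulling $Q$ back through
$\nabla\psi$ gives a measure $\nu$ from which we have samples, and $\nu=P$ if
the candidate is correct. Formally,
\[
 P-\nu\approx-\operatorname{div}\bigl(p\,(\nabla^2\psi)^{-1}\nabla(\psi-\phi)\bigr).
\]
The error is thus observed through an elliptic operator with an unknown
coefficient. Limit theorems for transport maps invert this operator, and they
need smooth densities to do so. In our setting $p$ is only measurable.
Moreover, $T$ may be discontinuous when $Q$ is arbitrary, and then the
linearization itself is unjustified.

Our first result shows that neither difficulty affects the rate if a lower
bound on $p$ is known. The optimal radius is the larger of $\eps_n(s)$ and the
testing rate
\begin{equation}\label{eq:rho}
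 \rho_n(r)=n^{-2r/(4r-4+d)}.
\end{equation}
The case $r=1$ requires no regularity of $T$ at all. In dimensions three and
four, a single ball is therefore valid for every target and attains
\eqref{eq:eps} over any prescribed bounded range of smoothness.

Our second result removes the lower bound on $p$ from the coverage statement.
This costs at most a logarithmic factor when $p$ happens to be Lipschitz. For
rough $p$ there is a new obstruction. A sample from a density between $1/2$ and
$2$ can look like a sample from a measure whose support is cut into small
pieces by empty walls, and moving mass across such walls is expensive. The
resulting limit on the radius is $n^{-\theta_d}$, where
\begin{equation}\label{eq:theta}
 \theta_d=\min\Bigl\{\frac14+\frac1{2d},\ \frac18+\frac1d,\ \frac2d\Bigr\}.
\end{equation}
The active term changes at $d=4$ and at $d=8$.

\subsection{The key idea: a witness with a Lipschitz gradient}

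Known stability estimates bound the error of $\nabla\psi$ by a multiple of the
Wasserstein distance $W=W_2(P,\nu)$, using only the regularity of $\psi$. To
bound $W$ we use a test function $w$ such that
\begin{equation}\label{eq:intro-witness}
 \int w\,d(P-\nu)\geq\tfrac12W^2,\qquad
 \norm{\nabla w}_{L^2(P)}\leq2W,\qquad
 \operatorname{Lip}(\nabla w)\leq2.
\end{equation}
Such a function exists for every pair of measures, however singular. The first
two properties say that $P-\nu$ is coercive in the direction $w$. The third
lets us replace $w$ by a spline of mesh $2^{-J}$, at a cost of order $2^{-J}W$.
If $p$ is bounded below, we obtain
\[
 W\lesssim\sup\Bigl\{\int v\,d(P-\nu):v\text{ a spline of mesh }2^{-J},\
 \norm v_{H^1}\leq1\Bigr\}+2^{-J}.
\]
The supremum is the length of a finite-dimensional mean vector. It can be
bounded from the data even when the dimension is of order $n^2$, and no
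estimate of $p$ is needed. Decomposing $w$ across scales gives a second bound,
which requires only that $P$ put enough mass on each cell of a coarse grid.
That bound produces the exponent \eqref{eq:theta}.

\subsection{Related literature}

The estimation theory that began with \cite{HR} includes plug-in estimators
\cite{MBNW} and semi-dual estimators over general function classes \cite{DNP}.
Vacher and Vialard \cite{VV} proposed the semi-dual criterion for model
selection. The stability estimate we use is a form of those of Manole,
Balakrishnan, Niles-Weed, and Wasserman \cite{MBNW} and of Balakrishnan and
Manole \cite{BM}, applied with the candidate in the role of the regular
potential.

Less is known about inference; see the survey \cite{BMW}. Confidence bands are
available in one dimension \cite{POI}, and confidence sets are available for
finitely supported targets \cite{SGK}. On the torus, Manole et al.\
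\cite{MBNWclt} proved a pointwise central limit theorem for densities with more
than two derivatives. They also showed that, for a range of bandwidths, their
estimator has no nondegenerate limit in $L^2$. Recent limit and bootstrap
theorems treat the potential in dimensions $d\leq3$ \cite{GMS} and transport
functionals \cite{Kono}, but they do not control the $L^2$ error of the map. To
our knowledge, the existence of honest adaptive confidence sets in the model of
\cite{HR} has remained open.

The closest result is due to Deo and Randrianarisoa \cite{DR}. They
characterized when $W_2$ confidence sets for a single density on the torus can
adapt, up to logarithmic factors. The adaptation range in
Corollary~\ref{cor:window} is theirs, with the smoothness indices shifted by
one. Their coverage is asymptotic and is restricted to Besov balls of densities
bounded above and below, and their sets adapt to the smoothness of the density.
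In our model both densities can be rough while the map is very smooth, so
confidence sets for the two densities cannot give the rate \eqref{eq:eps}.

Confidence balls based on risk estimation go back to \cite{JL,RV}, and their
link with testing is developed in \cite{BN}. For regression with a rough
design, Aronow and Lopatto \cite{AL} combined coercivity on a
finite-dimensional space with a split-sample cross-product, which avoids
estimating the design density. Proposition~\ref{prop:smooth} is a transport
version of their coercivity step, and the proof of Lemma~\ref{lem:cross} begins
with their variance calculation.

Comparisons between $W_2$ and the $H^{-1}$ norm are due to Loeper \cite{Loeper}
and Peyre \cite{Peyre}. Niles-Weed and Berthet \cite{NB} showed that no norm
dominates $W_2$ when densities may vanish. The first and third properties in
\eqref{eq:intro-witness} amount to the multivariate Rio inequality of
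Bo{\l}botowski and Bouchitt\'e \cite{BB}. We need the second property as well,
and we derive all three from Minty's parametrization of monotone sets
\cite{Minty}. Worst-case Wasserstein testing is studied in \cite{LKP}, and
distribution-free upper confidence bounds for a smoothed total variation
distance in \cite{HB}. Our lower bounds use Ingster's mixture method
\cite{IS} and moment matching for Poisson mixtures as in \cite{WY}.

\subsection{Model, function classes, and main results}

Fix $d\geq3$, $M\geq d$, $\bar s>1$, and $0<\alpha<1/3$. These constants are
known. Let $\cU$ be the set of all pairs of Borel probability measures $(P,Q)$
with $P$ on $\Omega$ and $Q$ on $\{|y|\leq M\}$. An optimal map need not exist
for such a pair, so we define the loss of a map $S:\Omega\to\R^d$ by
\begin{equation}\label{eq:loss}
 L(S)=L(S;P,Q)=\sup_\pi\Bigl(\int|y-S(x)|^2\,d\pi(x,y)\Bigr)^{1/2}.
\end{equation}
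The supremum is over the optimal couplings of $P$ and $Q$. If $P$ has a
density, then $L(S)=\norm{S-T}_{L^2(P)}$.

For $t=k+\beta$, with $k\geq0$ an integer and $0<\beta\leq1$, let $[f]_t$ be
the largest $\beta$-H\"older constant of a partial derivative of $f$ of order
$k$. We use the following subclasses of $\cU$.
\begin{itemize}
\item $\cH_1$ consists of the pairs for which $P$ has a density $p\geq1/M$. The
target is unrestricted.
\item For $r>1$, $\cH_r$ consists of the pairs in $\cH_1$ with
$Q=(\nabla\phi)_\#P$, where $\phi:\R^d\to\R$ is convex and $[\phi]_{t+1}\leq M$
for $1\leq t\leq r$.
\item For $s>1$, $\cM_s$ consists of the pairs in $\cH_s$ for which, in
addition, $p\leq M$ and $M^{-1}I\preceq\nabla^2\phi\preceq MI$.
\end{itemize}
Thus $\cM_s\subset\cH_r\subset\cH_1\subset\cU$ for $1\leq r\leq s$. The class
$\cM_s$ is the model of \cite{HR}, with the bounds on $\phi$ imposed on all of
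$\R^d$ and with no prescribed support for $Q$.

A \emph{confidence ball} is a measurable pair $(\widehat T,\widehat R)$,
computed from \eqref{eq:data}, with $\widehat T:\Omega\to\R^d$ and
$\widehat R\in[0,\infty]$. A sequence of balls is \emph{honest} over a class
$\Theta$ if
\[
 \Pp_{P,Q}\{L(\widehat T)\leq\widehat R\}\geq1-\alpha
 \qquad\text{for all $n$ and all $(P,Q)\in\Theta$.}
\]
It has \emph{radius at most $a_n$} on $\Theta$ if
\[
 \limsup_{n\to\infty}\ \sup_{(P,Q)\in\Theta}\Pp_{P,Q}\{\widehat R>a_n\}\leq\alpha.
\]

\begin{theorem}\label{thm:main}
Fix $r\in[1,\bar s]$, and let $s$ range over $[r,\bar s]\cap(1,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a constant $K$ and a sequence of balls, honest over $\cH_r$,
that has radius at most $K\max\{\eps_n(s),\rho_n(r)\}$ on $\cM_s$ for every
$s$.
\item For every $s$ there is $c>0$ such that no sequence of balls that is
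honest over $\cH_r$ has radius at most $c\max\{\eps_n(s),\rho_n(r)\}$ on
$\cM_s$. This remains true if $P$ is known to be uniform.
\end{enumerate}
\end{theorem}

Comparing the exponents in \eqref{eq:eps} and \eqref{eq:rho} gives the range of
adaptation.

\begin{corollary}\label{cor:window}
A sequence of balls that is honest over $\cH_r$ can have radius $O(\eps_n(s))$
on $\cM_s$ if and only if $s(d-4)\leq2r(d-2)$.
\end{corollary}

The next theorem concerns coverage over all of $\cU$. Put
$b_n=(n^{-1}\log^2n)^{1/d}$.

\begin{theorem}\label{thm:free}
There are a constant $K$ and a sequence of balls, honest over $\cU$, with the
following properties for every $s\in(1,\bar s]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\gamma\in(0,1]$, it has radius at most
$K\{\eps_n(s)+b_n^{1+\gamma}\}$ on the set of pairs in $\cM_s$ whose source
density satisfies $[p]_\gamma\leq M$ on $\Omega$.
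\item On all of $\cM_s$, it has radius at most
$(\log n)^K\{(n^{-1/d}\eps_n(s))^{1/2}+n^{-\theta_d}\}$.
\end{enumerate}
The exponent $\theta_d$ cannot be improved:
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item For every $\eta>0$, no sequence of balls that is honest over $\cU$ has
radius at most $n^{-\theta_d-\eta}$ on the class $\{(P,P):1/2\leq p\leq2\}$,
which is contained in every $\cM_s$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:scope}
With $\gamma=\min\{s-1,1\}$, part (i) gives the minimax rate $\eps_n(s)$
whenever $s(d-4)<2(d-2)$. Parts (ii) and (iii) show that $\theta_d$ is the
optimal exponent on $\cM_s$ when
\[
 5\leq d\leq8\ \text{ and }\ s\geq\frac{(d+4)(d-2)}{2d-8},
 \qquad\text{or}\qquad
 d\geq8\ \text{ and }\ s\geq\frac{3(d-2)}{d-6}.
\]
For $d=3,4$ they show that the optimal exponent tends to $\theta_d$ as
$s\to\infty$. Since $\theta_d<\min\{1/2,2/d\}$ for $3\leq d\leq7$, a known
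lower bound on $p$ is worth a power of $n$ in these dimensions when $s$ is
large. For the remaining values of $s$, our bounds for rough sources under
coverage over $\cU$ do not match, and we do not determine the exponent there.
\end{remark}

\begin{remark}
On $\cH_1$, our ball lies in the $L^2(dx)$ ball of radius $\sqrt M\,\widehat R$,
which does not involve $P$. If $P$ is a uniform reference measure, as for
multivariate quantile functions, then coverage over $\cH_1$ assumes nothing
about $Q$ beyond bounded support. We have not tried to optimize constants or
computation.
\end{remark}

\subsection{Proof ideas and organization}

Half of the data produce a spline potential $\widehat\psi$ whose Hessian lies
between two known constants, whatever the true distributions are. On $\cM_s$
its gradient has error of order $\eps_n(s)$. The other half give upper
confidence bounds for spline discrepancies between $P$ and the pulled-back
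target. The variance of these statistics is also bounded from the data, so
coverage needs no upper bound on any density. Coercivity then turns the
discrepancy bounds into a radius. For Theorem~\ref{thm:free} we first check
that each cell of a grid of mesh about $b_n$ contains enough observations.

Section~\ref{sec:construction} states the ingredients and proves the upper
bounds. Section~\ref{sec:pilot} analyzes the pilot estimator, and
Section~\ref{sec:residual} proves the residual bounds. The lower bounds are in
Section~\ref{sec:lower}. Appendix~\ref{app:splines} collects the facts about
splines that we use.

\subsection{Conventions}

Positive constants $c,C,K$ may depend on $d,M,\bar s,\alpha$, and on other
parameters only where this is indicated. They may change between occurrences.
We write $\norm\cdot_2$ for the $L^2(\Omega,dx)$ norm,
$\norm f_{H^1}^2=\norm f_2^2+\norm{\nabla f}_2^2$, $\norm\cdot_F$ for the
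Frobenius norm, and $Pf=\int f\,dP$. The convex conjugate of $\psi$ on $\R^d$
is $\psi^*$. The cells of level $j$ are the dyadic cubes of side $2^{-j}$, with
boundaries assigned so that they partition $\Omega$.

\section{Construction and proof of the upper bounds}\label{sec:construction}

Let $\Sp_j$ be the space of splines on $\R^d$ of mesh $2^{-j}$ described in
Appendix~\ref{app:splines}, and let $V_j$ be its restriction to $\Omega$. Let
$\Phi_j(x)$ be the vector of values at $x$ of an $H^1$-orthonormal basis of
$V_j$. For probability measures $\mu,\nu$ on $\Omega$, define
\[
 q_j(\mu,\nu)=\Bigl|\int\Phi_j\,d(\mu-\nu)\Bigr|^2
 =\sup_{v\in V_j,\ \norm v_{H^1}\leq1}\Bigl(\int v\,d(\mu-\nu)\Bigr)^2.
\]
Since $V_j$ contains the constants, the Poincar\'e inequality gives
\begin{equation}\label{eq:dual}
 \Bigl|\int v\,d(\mu-\nu)\Bigr|\leq Cq_j(\mu,\nu)^{1/2}\norm{\nabla v}_2,
 \qquad v\in V_j.
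\end{equation}

For $n<8$ we report $\widehat R=\infty$. Otherwise, take four disjoint index
blocks $I_0,I_1,A,B$ of size $m=\lfloor n/4\rfloor$. Given $r$, set
\begin{equation}\label{eq:J}
 J=\Bigl\lfloor\frac{2\log_2n}{4r-4+d}\Bigr\rfloor.
\end{equation}
Then $2^{-Jr}\leq C\rho_n(r)$ and $2^{Jd}\leq n^2$.

\subsection{Pilot construction and error bound}

Put $\kappa=2M$. Let $\cC$ be the set of $\psi\in C^2(\R^d)$ with
\[
 \kappa^{-1}I\preceq\nabla^2\psi\preceq\kappa I,\qquad
 \psi(0)=0,\qquad|\nabla\psi(0)|\leq\kappa,
\]
and let $\cC_j=\cC\cap\Sp_j$. For $k=0,1$, define the empirical semi-dual
criterion
\[
 \cL_k(\psi)=\frac1m\sum_{i\in I_k}\{\psi(X_i)+\psi^*(Y_i)\}.
\]
For $0\leq j\leq J$, let $\widehat\psi_j$ minimize $\cL_0$ over $\cC_j$. This
set contains $|x|^2/2$ and is compact under locally uniform convergence, and
$\cL_0$ is continuous on it. Hence a measurable minimizer exists. Let
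$\widehat\psi$ be the first minimizer of $\cL_1$ among
$\widehat\psi_0,\ldots,\widehat\psi_J$. The center of our balls is
$\widehat T=\nabla\widehat\psi$. The spline spaces are nested, so
$\widehat\psi\in\cC_J$.

\begin{proposition}\label{prop:pilot}
For every $\zeta\in(0,1)$ there is $K_\zeta$ such that, for every
$s\in[r,\bar s]\cap(1,\infty)$,
\[
 \limsup_{n\to\infty}\ \sup_{(P,Q)\in\cM_s}
 \Pp_{P,Q}\{L(\widehat T)>K_\zeta\eps_n(s)\}\leq\zeta.
\]
\end{proposition}

\subsection{The residual bounds: statements}

The point $\nabla\psi^*(y)$ may lie outside $\Omega$. We fold it back with the
map $\Pi:\R^d\to\Omega$ given by $(\Pi z)_k=\operatorname{dist}(z_k,2\Z)$. This
map is $1$-Lipschitz, fixes $\Omega$, and sends each integer translate of
$\Omega$ isometrically onto $\Omega$. For $\psi\in\cC$, put
\[
 \nu_\psi=(\Pi\circ\nabla\psi^*)_\#Q,\qquad
 e_\psi^2=\int|\nabla\psi^*(y)-\Pi\nabla\psi^*(y)|^2\,dQ(y).
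\]
Since $\nabla\psi^*$ is $\kappa$-Lipschitz and sends $\nabla\psi(0)$ to $0$,
\begin{equation}\label{eq:bounded}
 |\nabla\psi^*(y)|\leq\kappa(M+\kappa)\qquad\text{for }|y|\leq M.
\end{equation}
The next four results are proved in Section~\ref{sec:residual}.

\begin{lemma}\label{lem:stability}
Let $\psi\in\cC$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(P,Q)\in\cU$, then
$L(\nabla\psi)\leq\kappa\{W_2(P,\nu_\psi)+e_\psi\}$.
\item If $(P,Q)\in\cM_s$, then $\nu_\psi$ has a density bounded by $C$, and
$e_\psi^2+q_j(P,\nu_\psi)\leq CL(\nabla\psi)^2$ for every $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:coercive}
Let $\mu,\nu,\sigma$ be probability measures on $\Omega$, and suppose that
$\sigma$ has a density bounded below by $a>0$. Write $q_j=q_j(\mu,\nu)$. For
$0\leq l\leq J$,
\begin{equation}\label{eq:coercive}
 W_2^2(\mu,\nu)\leq C_a\Bigl\{q_l+W_2(\mu,\sigma)\sqrt{q_l}
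 +\sum_{j=l}^J2^{-j}\sqrt{q_j}+4^{-J}\Bigr\}.
\end{equation}
In particular, taking $l=J$,
\begin{equation}\label{eq:coercive-one}
 W_2^2(\mu,\nu)\leq C_a\{q_J+W_2^2(\mu,\sigma)+4^{-J}\}.
\end{equation}
\end{proposition}

When the map is known to be smooth, the approximation term improves.

\begin{proposition}\label{prop:smooth}
If $1\leq r\leq\bar s$, $(P,Q)\in\cH_r$, and $\psi\in\cC_J$, then
\[
 L(\nabla\psi)^2\leq C_0\{q_J(P,\nu_\psi)+e_\psi^2+4^{-Jr}\},
\]
where $C_0$ depends only on $d$, $M$, and $\bar s$.
\end{proposition}

\begin{lemma}\label{lem:cross}
Let $\xi_i$, $i\in A\cup B$, be independent copies of a vector $\xi$ in a
Euclidean space, with $|\xi|^2\leq\Lambda$. Put $q=|\Ep\xi|^2$ and
$F=\norm{\Ep\xi\xi^\top}_F$. For $\zeta\in(0,1)$ there is a statistic
$\overline q\geq0$, computed from the $\xi_i$, $\Lambda$, and $\zeta$, such
that with probability at least $1-2\zeta$,
\[
 q\leq\overline q\leq C\zeta^{-2}\Bigl(q+\frac Fm+\frac\Lambda{m^2}\Bigr).
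\]
The constant $C$ is universal.
\end{lemma}

\subsection{A confidence ball under a lower density bound}

We condition on the blocks $I_0,I_1$ and write $\nu=\nu_{\widehat\psi}$,
$e=e_{\widehat\psi}$, $L=L(\widehat T)$, and $Z_i=\nabla\widehat\psi^*(Y_i)$.

For $j\leq J$, let $\overline q_j$ be the statistic of Lemma~\ref{lem:cross}
for the vectors $\xi_i=\Phi_j(X_i)-\Phi_j(\Pi Z_i)$. By
Proposition~\ref{prop:splines}(iii) we may take $\Lambda=C2^{j(d-2)}$. Let
$\overline e^{\,4}$ be the statistic for the scalars $\xi_i=|Z_i-\Pi Z_i|^2$.
For these, \eqref{eq:bounded} gives $\Lambda=C$ and $F\leq Ce^2$. For every
pair in $\cU$, each of the inequalities
\begin{equation}\label{eq:valid}
 q_j(P,\nu)\leq\overline q_j,\qquad e^2\leq\overline e^{\,2}
\end{equation}
holds on an event of probability at least $1-2\zeta$.

Now suppose that $(P,Q)\in\cM_s$, and put
\begin{equation}\label{eq:omega}
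 \omega_j=1\quad(d=3),\qquad\omega_j=\sqrt{j+1}\quad(d=4),\qquad
 \omega_j=2^{j(d-4)/2}\quad(d\geq5).
\end{equation}
Both $P$ and $\nu$ have bounded densities. The second-moment matrix for
$\overline q_j$ is at most $2\int\Phi_j\Phi_j^\top d(P+\nu)$, so
Proposition~\ref{prop:splines}(iv) gives $F\leq C\omega_j$. Also
$2^{j(d-2)}/n^2\leq\omega_j/n$, because $2^{jd/2}\leq n$. By
Lemma~\ref{lem:stability}(b), on the same events as above,
\begin{equation}\label{eq:size}
 \overline q_j\leq C\zeta^{-2}(L^2+\omega_j/n),\qquad
 \overline e^{\,2}\leq C\zeta^{-1}(L^2+1/n).
\end{equation}
If $d\geq5$, then $\omega_J/n\leq\rho_n(r)^2$. If $d\leq4$, then
$\omega_J/n\leq C\sqrt{\log n}/n=o(\eps_n(s)^2)$. In both cases, for large $n$,
\begin{equation}\label{eq:balance}
 \omega_J/n+4^{-Jr}\leq C\{\eps_n(s)^2+\rho_n(r)^2\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $\zeta=\alpha/5$ and
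\[
 \widehat R^2=C_0\{\overline q_J+\overline e^{\,2}+4^{-Jr}\}.
\]
By Proposition~\ref{prop:smooth} and \eqref{eq:valid}, coverage on $\cH_r$
fails with probability at most $4\zeta$. On $\cM_s$, combine \eqref{eq:size},
\eqref{eq:balance}, and Proposition~\ref{prop:pilot}. Outside an event of
probability at most $5\zeta+o(1)$, they give
$\widehat R\leq K\max\{\eps_n(s),\rho_n(r)\}$.
\end{proof}

\subsection{A confidence ball for arbitrary distributions}

Take $r=1$ in \eqref{eq:J} and $\zeta=\alpha/10$. Let
$l=\lfloor\log_2(1/b_n)\rfloor$, so that $0\leq l\leq J$ and
$b_n\leq2^{-l}\leq2b_n$. For a function $f$, let $f^\circ(x)$ be its Lebesgue
average over the level-$l$ cell containing $x$. Let $\sigma$ be the measure
that spreads the $P$-mass of each such cell uniformly over that cell. Then
\begin{equation}\label{eq:histogram}
 W_2(P,\sigma)\leq\sqrt d\,2^{-l}.
\end{equation}

We use two more applications of Lemma~\ref{lem:cross}. Let
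$\overline q^{\,\circ}$ be the statistic for
$\xi_i=\Phi_J(X_i)-\Phi_J^\circ(X_i)$, whose mean has squared length
$q_J(P,\sigma)$. For $l\leq j\leq J$, let $\widetilde q_j$ be defined as
$\overline q_j$, but with $\zeta/(J+1)$ in place of $\zeta$. Let $\mathcal G$ be
the event on which the conclusion of Lemma~\ref{lem:cross} holds for
$\overline q_J$, $\overline e^{\,4}$, $\overline q^{\,\circ}$, and all the
$\widetilde q_j$. Its probability is at least $1-8\zeta$. Put
\[
 U_1=\overline q_J+\overline q^{\,\circ},\qquad
 U_2=\widetilde q_l+\sum_{j=l}^J2^{-j}\sqrt{\widetilde q_j}.
\]

Let $\mathcal O$ be the event that every level-$l$ cell contains at least
$n2^{-ld}/(2M)$ of the points $X_1,\ldots,X_n$. Off $\mathcal O$ we set
$\widehat R=\infty$. On $\mathcal O$ we set
\begin{equation}\label{eq:free-radius}
 \widehat R^2=C_1\bigl\{\min(U_1,U_2)+\overline e^{\,2}+4^{-J}\bigr\},
\end{equation}
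where $C_1$ is a constant chosen in the proof below.

\begin{proof}[Proof of Theorem~\ref{thm:free}(i) and (ii)]
\emph{Coverage.} Let $(P,Q)\in\cU$ and $a=\zeta/(2M)$. If some level-$l$ cell
has $P$-mass less than $a2^{-ld}$, Markov's inequality gives
$\Pp(\mathcal O)\leq\zeta$. The ball then has infinite radius with probability
at least $1-\zeta$.

Otherwise $\sigma$ has density at least $a$. Apply \eqref{eq:coercive-one} with
$\sigma,P$ in place of $\mu,\nu$. This gives
$W_2^2(P,\sigma)\leq C\{q_J(P,\sigma)+4^{-J}\}$. A second application of
\eqref{eq:coercive-one} gives $W_2^2(P,\nu)\leq C(U_1+4^{-J})$ on $\mathcal G$.
Likewise, \eqref{eq:coercive} and \eqref{eq:histogram} give
$W_2^2(P,\nu)\leq C(U_2+4^{-J})$ on $\mathcal G$. By
Lemma~\ref{lem:stability}(a), we can choose $C_1$ so that $L\leq\widehat R$ on
$\mathcal G$. Coverage therefore fails with probability at most
$8\zeta<\alpha$.

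\emph{Radius.} Let $(P,Q)\in\cM_s$. Each cell count has mean at least
$n2^{-ld}/M\geq(\log^2n)/M$. The Chernoff bound gives
$\Pp(\mathcal O^c)\leq n\exp\{-(\log^2n)/(8M)\}\to0$. We work on the event
\[
 \mathcal O\cap\mathcal G\cap\{L\leq K_\zeta\eps_n(s)\},
\]
whose probability is at least $1-9\zeta-o(1)$.

For (i), suppose that $[p]_\gamma\leq M$. The Poincar\'e inequality on each
cell gives, for $v\in V_J$,
\[
 \int v\,d(P-\sigma)=\int(v-v^\circ)(p-p^\circ)\,dx
 \leq C2^{-l(1+\gamma)}\norm{\nabla v}_2.
\]
Thus $q_J(P,\sigma)\leq Cb_n^{2+2\gamma}$. By Jensen's inequality, the
second-moment matrix for $\overline q^{\,\circ}$ is at most
$2\int\Phi_J\Phi_J^\top d(P+\sigma)$. As in \eqref{eq:size}, it follows that
$\overline q^{\,\circ}\leq C(b_n^{2+2\gamma}+\omega_J/n)$. Now use
\eqref{eq:size}, \eqref{eq:balance}, and
$\rho_n(1)=n^{-2/d}\leq b_n^{1+\gamma}$ to bound \eqref{eq:free-radius} through
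$U_1$. This proves (i).

For (ii), put $\Delta=\max_{l\leq j\leq J}2^{-j}(\omega_j/n)^{1/2}$. If $d=3$,
then $\Delta=2^{-l}n^{-1/2}$. If $d\geq4$, the $j$th term is at most
$(j+1)^{1/4}2^{j(d-8)/4}n^{-1/2}$. The geometric factor is largest at $j=l$ when
$d\leq8$, and at $j=J$ when $d\geq8$. Up to powers of $\log n$, the three cases
give
\[
 n^{-1/2-1/d},\qquad n^{-1/4-2/d},\qquad n^{-4/d}.
\]
Hence $\Delta\leq C(\log n)^Cn^{-2\theta_d}$. Since $\omega_l\leq2^{l(d-2)}$ and
$2^{ld}\leq n$, we have $\omega_l/n\leq4^{-l}$, and so $\omega_l/n\leq\Delta$.
Applying \eqref{eq:size} with $\zeta/(J+1)$ now gives
\[
 U_2\leq C(J+1)^2\{L^2+2^{-l}L+\Delta\}.
\]
Finally, $\eps_n(s)\leq n^{-1/d}$ and $n^{-1}+4^{-J}\leq Cn^{-2\theta_d}$.
Bounding \eqref{eq:free-radius} through $U_2$ proves (ii).
\end{proof}

\section{Proof of the pilot bound}\label{sec:pilot}

The pilot is a sieve estimator of the kind introduced in \cite{HR}. We give a
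direct analysis because Theorem~\ref{thm:main} needs an adaptive bound with no
logarithmic factor.

\subsection{The Fenchel gap}

For $\psi\in\cC$, let $G_\psi(x,y)=\psi(x)+\psi^*(y)-x\cdot y$. In each variable
separately, $G_\psi$ has Hessian between $\kappa^{-1}I$ and $\kappa I$. It
attains its minimum value zero when $y=\nabla\psi(x)$. Therefore
\begin{equation}\label{eq:gap}
 \frac{|y-\nabla\psi(x)|^2}{2\kappa}\leq G_\psi(x,y)
 \leq\frac\kappa2\min\bigl\{|y-\nabla\psi(x)|^2,\ |x-\nabla\psi^*(y)|^2\bigr\}.
\end{equation}

Let $(P,Q)\in\cM_s$. Write $Y_i=\nabla\phi(X_i')$, where the $X_i'$ form a
sample from $P$ independent of the $X_i$. Let $P_k$ and $P_k'$ be the empirical
measures of the $X_i$ and the $X_i'$ over $i\in I_k$. Put $u_\psi=\psi-\phi$
and $g_\psi(x)=G_\psi(x,\nabla\phi(x))$. Since
$\phi^*(\nabla\phi(x))=x\cdot\nabla\phi(x)-\phi(x)$, we have
\begin{equation}\label{eq:excess}
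 \cL_k(\psi)-\cL_k(\phi)=(P_k-P_k')u_\psi+P_k'g_\psi,
 \qquad
 \frac{|\nabla u_\psi|^2}{2\kappa}\leq g_\psi\leq\frac\kappa2|\nabla u_\psi|^2.
\end{equation}

\subsection{Error of the selected candidate}

\begin{proof}[Proof of Proposition~\ref{prop:pilot}]
\emph{The best resolution.} Let $j=\lfloor(\log_2n)/(2s-2+d)\rfloor$. Then
$j\leq J$, because $s\geq r$. Put $\phi_j=\cI_j\phi-(\cI_j\phi)(0)$, with
$\cI_j$ as in Proposition~\ref{prop:splines}. That proposition gives
\[
 \beta:=\norm{\nabla(\phi_j-\phi)}_\infty\leq C\eps_n(s),\qquad
 \norm{\nabla^2(\phi_j-\phi)}_\infty\leq C2^{-j(s-1)}.
\]
Also $|\nabla\phi(0)|\leq M$, since $P$ has full support in $\Omega$. Hence
$\phi_j\in\cC_j$ for all large $n$, uniformly over $\cM_s$.

We claim that, with probability tending to one uniformly over $\cM_s$,
\begin{equation}\label{eq:gram}
 P_0'|\nabla v|^2\geq\norm{\nabla v}_2^2/(2M)\qquad\text{for all }v\in V_j.
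\end{equation}
Give $V_j/\R$ the Euclidean norm $\norm{\nabla v}_2$. The quadratic forms
$v\mapsto|\nabla v(X_i')|^2$ are independent and nonnegative. Their operator
norms are at most $C2^{jd}$ by Proposition~\ref{prop:splines}(ii), and their
mean is at least $M^{-1}I$. The matrix Chernoff inequality
\cite[Section~5]{Tropp} bounds the probability that \eqref{eq:gram} fails by
$C2^{jd}\exp(-cm2^{-jd})$. This tends to zero because $s>1$.

Let $v=\widehat\psi_j-\phi_j$ and $\Xi=q_j(P_0,P_0')^{1/2}$. We have
$\cL_0(\widehat\psi_j)\leq\cL_0(\phi_j)$, so \eqref{eq:excess} and
\eqref{eq:dual} give
\[
 \frac1{2\kappa}P_0'|\nabla(\widehat\psi_j-\phi)|^2
 \leq(P_0'-P_0)v+\frac\kappa2\beta^2
 \leq C\,\Xi\,\norm{\nabla v}_2+\frac\kappa2\beta^2.
\]
On the event \eqref{eq:gram}, this yields
$\norm{\nabla v}_2^2\leq C(\Xi\norm{\nabla v}_2+\beta^2)$, and hence
$L(\nabla\widehat\psi_j)\leq C(\Xi+\beta)$. By
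Proposition~\ref{prop:splines}(iv),
\[
 \Ep\,\Xi^2\leq\frac2m\int|\Phi_j|^2\,dP\leq\frac{C2^{j(d-2)}}n\leq C\eps_n(s)^2.
\]
Markov's inequality now gives $L(\nabla\widehat\psi_j)\leq C_\zeta\eps_n(s)$
with probability at least $1-\zeta/2-o(1)$.

\emph{Validation.} For $\psi\in\cC$ put $\mathcal E(\psi)=Pg_\psi$. By
\eqref{eq:excess}, this is the mean of $\cL_1(\psi)-\cL_1(\phi)$, and it lies
between two constant multiples of $L(\nabla\psi)^2$. The Poincar\'e inequality
and the bounds on $p$ give $\Var_Pu_\psi\leq C\mathcal E(\psi)$. Since
$0\leq g_\psi\leq C$ on $\Omega$, we also have
$Pg_\psi^2\leq C\mathcal E(\psi)$. Thus $\cL_1(\psi)-\cL_1(\phi)$ has variance
at most $C\mathcal E(\psi)/m$.

Condition on $I_0$. By Chebyshev's inequality and a union bound, with
probability at least $1-\zeta/2$ each of the $J+1$ candidates $\psi$ satisfies
\[
 |\cL_1(\psi)-\cL_1(\phi)-\mathcal E(\psi)|
 \leq\Bigl(\frac{C(J+1)\mathcal E(\psi)}{\zeta m}\Bigr)^{1/2}
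 \leq\frac12\mathcal E(\psi)+\frac{C(J+1)}{\zeta m}.
\]
On this event,
$\mathcal E(\widehat\psi)\leq3\mathcal E(\widehat\psi_j)+C(J+1)/(\zeta m)$. The
last term is $o(\eps_n(s)^2)$ because $d\geq3$. Combining the two steps proves
the proposition.
\end{proof}

\section{Proof of the residual bounds}\label{sec:residual}

\subsection{Stability around the candidate}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
For (a), note that an optimal coupling $\pi$ of $P$ and $Q$ minimizes
$\int G_\psi\,d\pi$ among all couplings. Let $Y\sim Q$ and
$Z=\nabla\psi^*(Y)$. By the gluing lemma, we can choose $X\sim P$ so that
$(X,\Pi Z)$ is an optimal coupling of $P$ and $\nu_\psi$. Then \eqref{eq:gap}
gives
\[
 \int|y-\nabla\psi(x)|^2\,d\pi\leq2\kappa\,\Ep G_\psi(X,Y)
 \leq\kappa^2\Ep|X-Z|^2\leq\kappa^2\{W_2(P,\nu_\psi)+e_\psi\}^2.
\]

For (b), let $z(x)=\nabla\psi^*(\nabla\phi(x))$. For $x\in\Omega$,
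\begin{equation}\label{eq:displacement}
 |x-\Pi z(x)|\leq|x-z(x)|\leq\kappa|\nabla\psi(x)-\nabla\phi(x)|.
\end{equation}
Hence $W_2(P,\nu_\psi)\leq\kappa L(\nabla\psi)$ and
$e_\psi\leq2\kappa L(\nabla\psi)$. The map $z$ is a diffeomorphism with Jacobian
determinant at least $(\kappa M)^{-d}$, so $z_\#P$ has a bounded density. By
\eqref{eq:bounded}, its support meets a bounded number of integer translates of
$\Omega$. Therefore $\nu_\psi$ has a density bounded by $C$.

We finish with Loeper's inequality \cite{Loeper}; see
\cite[Section~5.5.2]{Santambrogio}. It states that probability measures
$\mu,\nu$ on a convex domain, with densities at most $C$, satisfy
$\int v\,d(\mu-\nu)\leq\sqrt C\,\norm{\nabla v}_2W_2(\mu,\nu)$ for all
$v\in H^1$. Thus $q_j(P,\nu_\psi)\leq CW_2^2(P,\nu_\psi)$.
\end{proof}

\subsection{Deterministic coercivity}

\begin{lemma}\label{lem:witness}
Let $\mu,\nu$ be probability measures on $\Omega$, and let $W=W_2(\mu,\nu)$.
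There is a function $w:\R^d\to\R$ with $2$-Lipschitz gradient such that
\[
 \int w\,d(\mu-\nu)\geq\tfrac12W^2,\qquad\norm{\nabla w}_{L^2(\mu)}\leq2W.
\]
\end{lemma}

\begin{proof}
An optimal coupling $\pi$ of $\mu$ and $\nu$ is concentrated on
$\{(x,y):y\in\partial f(x)\}$ for some proper lower semicontinuous convex
function $f$ \cite[Chapter~1]{Santambrogio}. The Moreau envelope
\[
 f_1(z)=\inf_x\bigl\{f(x)+\tfrac12|z-x|^2\bigr\}
\]
is convex and has a $1$-Lipschitz gradient. If $y\in\partial f(x)$, the infimum
for $z=x+y$ is attained at $x$, so $\nabla f_1(x+y)=y$.

Set $w(z)=|z|^2-f_1(2z)$. Its Hessian lies between $-2I$ and $2I$ almost
everywhere, so $\nabla w$ is $2$-Lipschitz. If $y\in\partial f(x)$ and
$z=(x+y)/2$, then $\nabla w(z)=x-y$. It follows that
$|\nabla w(x)|\leq2|x-y|$ and
\begin{align*}
 w(x)-w(y)&=\int_{-1/2}^{1/2}\nabla w\bigl(z+t(x-y)\bigr)\cdot(x-y)\,dt\\
 &\geq|x-y|^2\int_{-1/2}^{1/2}(1-2|t|)\,dt=\tfrac12|x-y|^2.
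\end{align*}
Integrating these two bounds against $\pi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coercive}]
Take $w$ and $W$ from Lemma~\ref{lem:witness}. Coupling $\mu$ and $\sigma$
optimally and using the Lipschitz bound on $\nabla w$ gives
\[
 \sqrt a\,\norm{\nabla w}_2\leq\norm{\nabla w}_{L^2(\sigma)}
 \leq2W+2W_2(\mu,\sigma).
\]
Let $w_j=\cI_jw$. By Proposition~\ref{prop:splines}(i),
$\norm{\nabla(w-w_j)}_\infty\leq C2^{-j}$. Write
\[
 w=w_l+\sum_{j=l+1}^J(w_j-w_{j-1})+(w-w_J).
\]
Apply \eqref{eq:dual} to $w_l\in\Sp_l$ and to each $w_j-w_{j-1}\in\Sp_j$. The
last term is $C2^{-J}$-Lipschitz, so its integral against $\mu-\nu$ is at most
$C2^{-J}W$. We obtain
\[
 \tfrac12W^2\leq C_a\sqrt{q_l}\,\{W+W_2(\mu,\sigma)+2^{-l}\}
 +C\sum_{j=l+1}^J2^{-j}\sqrt{q_j}+C2^{-J}W.
\]
Young's inequality absorbs the two terms containing $W$ into the left side and
gives \eqref{eq:coercive}. Applying it to the remaining products when $l=J$
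gives \eqref{eq:coercive-one}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
For $r=1$, combine Lemma~\ref{lem:stability}(a) with \eqref{eq:coercive-one},
taking $\mu=\sigma=P$.

For $r>1$ we use $u=\psi-\phi$ as the witness. Let $x\in\Omega$,
$y=\nabla\phi(x)$, and $z=\nabla\psi^*(y)$. Convexity of $\phi$ and
\eqref{eq:gap} give
\begin{align*}
 u(x)-u(\Pi z)&\geq\psi(x)-\psi(\Pi z)+y\cdot(\Pi z-x)\\
 &=G_\psi(x,y)-G_\psi(\Pi z,y)
 \geq\frac{|\nabla u(x)|^2}{2\kappa}-\frac\kappa2|z-\Pi z|^2.
\end{align*}
Write $L=L(\nabla\psi)$ and integrate against $P$. This gives
\[
 \frac{L^2}{2\kappa}\leq\int u\,d(P-\nu_\psi)+\frac\kappa2e_\psi^2.
\]
Decompose $u=v+(\cI_J\phi-\phi)$, where $v=\psi-\cI_J\phi\in\Sp_J$. The second
summand has Lipschitz constant $\beta\leq C2^{-Jr}$. The bound
\eqref{eq:displacement} does not use strong convexity of $\phi$, and it shows
that this summand contributes at most $\kappa\beta L$ to the integral. Since
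$p\geq1/M$, we have $\norm{\nabla v}_2\leq\sqrt M\,L+\beta$. Hence
\eqref{eq:dual} yields
\[
 \frac{L^2}{2\kappa}\leq Cq_J(P,\nu_\psi)^{1/2}(L+\beta)+\kappa\beta L
 +\frac\kappa2e_\psi^2.
\]
The claim follows from Young's inequality.
\end{proof}

\subsection{A cross-product with estimated variance}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Let $U$ be the inner product of the averages of the $\xi_i$ over $A$ and over
$B$. Let $\Gamma\preceq\Ep\xi\xi^\top$ be the covariance of $\xi$. Independence
of the two blocks gives $\Ep U=q$ and
\[
 \Var U=\frac2m(\Ep\xi)^\top\Gamma(\Ep\xi)+\frac{\norm\Gamma_F^2}{m^2}
 \leq\frac{2qF}m+\frac{F^2}{m^2}.
\]
By Chebyshev's inequality, with probability at least $1-\zeta$,
\begin{equation}\label{eq:cheb}
 |U-q|\leq\Bigl(\frac{2qF}{\zeta m}\Bigr)^{1/2}+\frac F{\sqrt\zeta\,m}
 \leq\frac q4+\frac{3F}{\zeta m}.
\end{equation}

To estimate $F$, let $U'$ be the same statistic for the vectors
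$\xi_i\otimes\xi_i$. Their mean has squared length $F^2$. If $\xi'$ is an
independent copy of $\xi$, their second-moment matrix has squared Frobenius
norm
\[
 \Ep(\xi\cdot\xi')^4\leq\Lambda^2\,\Ep(\xi\cdot\xi')^2=\Lambda^2F^2.
\]
Put $t=3\Lambda/(\zeta m)$. By \eqref{eq:cheb}, with probability at least
$1-\zeta$,
\[
 |U'-F^2|\leq F^2/4+tF\leq F^2/2+t^2.
\]
On this event, $\overline F=\{2(U'+t^2)_+\}^{1/2}$ satisfies
$F^2\leq\overline F^{\,2}\leq3F^2+4t^2$. Define
\[
 \overline q=2\Bigl(U+\frac{3\overline F}{\zeta m}\Bigr)_+.
\]
When both events occur,
$q\leq\overline q\leq\frac52q+12\overline F/(\zeta m)$. The upper bound on
$\overline F$ gives the stated inequality.
\end{proof}

\section{Sharpness and the role of the source density}\label{sec:lower}

\subsection{From confidence balls to tests}

\begin{lemma}\label{lem:reduction}
Let $P$ have a density on $\Omega$, and let $Q$ be a random measure with
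finitely many possible values. Suppose that a ball has coverage at least
$1-\alpha$ at $(P,P)$ and at every possible $(P,Q)$. Then, for $t>0$,
\[
 \Pp_{P,P}\{\widehat R\leq t\}\leq2\alpha+\Pr\{W_2(P,Q)\leq2t\}
 +\TV(P^{\otimes n},\Ep Q^{\otimes n}).
\]
\end{lemma}

\begin{proof}
Let $E=\{\norm{\widehat T-\id}_{L^2(P)}\leq\widehat R\leq t\}$. Coverage at
$(P,P)$ gives $\Pp_{P,P}\{\widehat R\leq t\}\leq\alpha+\Pp_{P,P}(E)$. If
$W_2(P,Q)>2t$, then on $E$ the triangle inequality gives
\[
 L(\widehat T;P,Q)\geq W_2(P,Q)-t>\widehat R.
\]
Hence $\Pp_{P,Q}(E)\leq\alpha$ for such $Q$. Average over $Q$ and compare the
resulting mixture with $\Pp_{P,P}$.
\end{proof}

\subsection{Lower bounds with a uniform source}

We use radial perturbations, chosen so that the target density is exactly
linear in the parameter. Fix a nonzero $\chi\in C_c^\infty((1/4,1/2))$. For
small $|a|$, put
\[
 S_a(y)=\{1+a\chi(|y|)\}^{1/d}\,y.
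\]
This is a diffeomorphism of $\R^d$ with a symmetric positive definite Jacobian
matrix, and it is the identity outside the ball of radius $1/2$. A radial map
$y\mapsto f(|y|)y$ has Jacobian determinant $f^d+|y|(f^d)'/d$. Therefore
\[
 \det DS_a=1+ag,\qquad g(y)=\chi(|y|)+|y|\chi'(|y|)/d,\qquad\int g\,dy=0.
\]
The inverse $S_a^{-1}(x)$ is smooth in $(a,x)$, and it equals
$x-a\chi(|x|)x/d+O(a^2)$.

Let $1/h$ be an integer and $a>0$. Divide $\Omega$ into cubes of side $h$ with
centers $x_k$. For signs $\tau=(\tau_k)$, define
\[
 T_\tau(x)=x_k+hS_{a\tau_k}^{-1}\bigl((x-x_k)/h\bigr)
\]
on the $k$th cube, and let $T_\tau$ be the identity outside $\Omega$. This map
is smooth and has a symmetric Jacobian matrix, so it is a gradient. Let $P$ be
uniform. Then $Q_\tau=(T_\tau)_\#P$ has density
$1+a\sum_k\tau_kg((y-x_k)/h)$ on $\Omega$.

The derivatives of $T_\tau-\id$ of each fixed order $j$ are $O(ah^{1-j})$. By
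interpolation, each component has $[\,\cdot\,]_t$ seminorm at most $Cah^{1-t}$
for $1\leq t\leq\bar s$. Consequently, for all sufficiently small $a_0>0$, the
pair $(P,Q_\tau)$ belongs to $\cH_r$ if $a=a_0h^{r-1}$, and to $\cM_s$ if
$a=a_0h^{s-1}$. The expansion of $S_a^{-1}$ also gives
\begin{equation}\label{eq:separation}
 W_2(P,Q_\tau)=\norm{T_\tau-\id}_2\geq cah,\qquad
 \norm{T_\tau-T_{\tau'}}_2^2\geq ca^2h^{d+2}\,\#\{k:\tau_k\neq\tau_k'\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Both rates are powers of $n$, so it suffices to prove the claim for each
separately.

\emph{The testing rate.} Take $1/h=\lceil n^{2/(4r-4+d)}\rceil$ and
$a=a_0h^{r-1}$. Let $\tau,\tau'$ be independent vectors of uniform signs, and
put $\lambda=a^2h^d\int g^2\,dy$. Then
\[
 1+\chi^2(\Ep Q_\tau^{\otimes n},P^{\otimes n})
 =\Ep\Bigl(1+\lambda\sum_k\tau_k\tau_k'\Bigr)^n
 \leq\exp\bigl(\tfrac12n^2\lambda^2h^{-d}\bigr)\leq\exp(Ca_0^4).
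\]
Choose $a_0$ so small that the total variation distance is at most
$(1-3\alpha)/2$. By Lemma~\ref{lem:reduction} and \eqref{eq:separation}, there
is $c>0$ with
\begin{equation}\label{eq:testing}
 \Pp_{P,P}\{\widehat R>c\rho_n(r)\}\geq(1-\alpha)/2>\alpha.
\end{equation}
Since $(P,P)\in\cM_s$, this proves the claim for $\rho_n(r)$.

\emph{The estimation rate.} This is the lower bound of \cite{HR}, which we need
in probability. Take $1/h=\lceil n^{1/(2s-2+d)}\rceil$ and $a=a_0h^{s-1}$. The
Varshamov--Gilbert bound \cite[Chapter~2]{Tsybakov} gives at least
$2^{h^{-d}/8}$ sign vectors, any two of which differ in at least $h^{-d}/8$
places. By \eqref{eq:separation}, their maps are at mutual distance at least
$c_1ah$ for some $c_1>0$. Moreover,
\[
 \mathrm{KL}(Q_\tau^{\otimes n},P^{\otimes n})\leq na^2\int g^2\,dy
 \leq Ca_0^2h^{-d}.
\]
Let $a_0$ be small and $n$ large. By Fano's inequality, there is $\tau$ for
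which $\norm{\widehat T-T_\tau}_2\geq c_1ah/2$ with probability at least $3/4$
under $(P,Q_\tau)$. Coverage at this pair gives
$\Pp_{P,Q_\tau}\{\widehat R\geq c_1ah/2\}\geq3/4-\alpha>\alpha$. Since $ah$ has
order $\eps_n(s)$, the proof is complete.
\end{proof}

\subsection{Undetectable walls}

For the rest of this section fix $0<\eta<1/d$, on which constants may depend,
and put
\[
 H=n^{-1/d-\eta},\qquad k=\lceil\log^2n\rceil,\qquad h=H/k.
\]

\begin{proposition}\label{prop:walls}
For large $n$ there are random probability measures $P^{(0)}$ and $P^{(1)}$ on
$\Omega$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P^{(0)}$ has a density between $1/2$ and $2$.
\item $P^{(1)}$ has a density at most $8$. It is carried by finitely many Borel
sets, called clusters. Each cluster lies in a cube of side $4H$, and distinct
clusters are at distance at least $h$.
\item $\TV\bigl(\Ep(P^{(0)})^{\otimes2n},\Ep(P^{(1)})^{\otimes2n}\bigr)\to0$.
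\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Shells.} For $z\in H\Z^d\cap\Omega$ and $t=0,\ldots,k-1$, define
\[
 D_{z,t}=\{x\in\Omega:H+th\leq|x-z|_\infty<H+(t+1)h\}.
\]
Each shell has volume at most $(4H)^d$, each point lies in at most $4^d$
shells, and there are at most $n^3$ shells for large $n$. Given numbers
$\xi_D\geq-1$ indexed by the shells, let
\[
 \lambda_\xi(x)=\prod_{D\ni x}(1+\xi_D).
\]

\emph{Two priors.} Fix $a\in(0,1)$ with $\{(1+a)/(1-a)\}^{4^d}\leq2$, and fix
an integer $N>3/(d\eta)$. Let $\pi_0$ be the uniform law on $[-a,a]$. The vector
of its first $N$ moments lies in the interior of the convex hull of
$\{(t,\ldots,t^N):|t|\leq a\}$. Indeed, a supporting hyperplane would give a
nonzero polynomial that is nonnegative on $[-a,a]$ and has integral zero. Hence
there are $0<\beta\leq4^{-d}/4$ and a law $\pi'$ on $[-a,a]$ such that
\[
 \pi_1=\beta\delta_{-1}+(1-\beta)\pi'
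\]
has the same first $N$ moments as $\pi_0$. These choices do not depend on $n$.

Let $P^{(0)}$ have density proportional to $\lambda_\xi$, with the $\xi_D$ drawn
independently from $\pi_0$. Then $\sup\lambda_\xi\leq2\inf\lambda_\xi$, which
gives (a). Also $\lambda_\xi\geq1/2$.

Now draw the $\xi_D$ independently from $\pi_1$, and call $D$ a wall if
$\xi_D=-1$. Let $E$ be the event that every grid point $z$ has a wall among its
$k$ shells and that the volumes of the walls sum to at most $1/2$. The first
condition fails with probability at most $n^3(1-\beta)^k\to0$. The sum of the
volumes has mean at most $4^d\beta\leq1/4$ and variance at most
$4^d(4H)^d\to0$. Thus $\Pr(E)\to1$. Let $P^{(1)}$ have density proportional to
$\lambda_\xi$, conditionally on $E$. On $E$ we have $\lambda_\xi\leq2$ and
$\int\lambda_\xi\,dx\geq1/4$, so this density is at most $8$.

Choose one wall for each $z$. Declare two points of $\{\lambda_\xi>0\}$
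equivalent if they lie on the same side of every chosen wall. The equivalence
classes are the clusters. Distinct clusters are separated by a wall, so their
distance is at least $h$. Every $x\in\Omega$ satisfies $|x-z|_\infty<H$ for some
$z$. Its whole cluster then lies inside the chosen wall of $z$, and hence in a
cube of side $4H$. This proves (b).

\emph{Indistinguishability.} Consider a Poisson process on $\Omega$ with random
intensity $16n\lambda_\xi$. We change the law of the $\xi_D$ from $\pi_0$ to
$\pi_1$ one shell at a time. Given all variables except $\xi_D$, the process
depends on $\xi_D$ only through the number of its points in $D$. This number is
Poisson with mean $\vartheta y$, where $y=1+\xi_D\in[0,2]$ and
$\vartheta\leq32n(4H)^d=Cn^{-d\eta}$. Expanding the exponential and using the
matched moments gives
\[
 \sum_{i\geq0}\Bigl|\int e^{-\vartheta y}\frac{(\vartheta y)^i}{i!}\,
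 d(\pi_0-\pi_1)\Bigr|
 \leq\sum_{j>N}\frac{(2\vartheta)^j}{j!}\Bigl|\int y^j\,d(\pi_0-\pi_1)\Bigr|
 \leq C\vartheta^{N+1}.
\]
Summing over the shells, the laws of the two mixed processes are at total
variation distance at most $Cn^{3-(N+1)d\eta}\to0$. Conditioning on $E$ changes
this by $o(1)$.

Under either prior, the conditional mean number of points is now at least $4n$.
With probability tending to one there are at least $2n$ points. Given $\xi$ and
this event, a randomly chosen ordered list of $2n$ of the points is an
independent sample from the normalized intensity. This proves (c).
\end{proof}

\subsection{The cost of moving mass across walls}

\begin{proof}[Proof of Theorem~\ref{thm:free}(iii)]
If $d\geq8$, then $\theta_d=2/d$ and the claim follows from \eqref{eq:testing}
with $r=1$. Suppose that $3\leq d\leq7$. Let $P$ be any measure with property
(b) of Proposition~\ref{prop:walls}. We construct a random $Q$ on $\Omega$ such
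that, uniformly in $P$,
\begin{equation}\label{eq:goal}
 \TV(P^{\otimes n},\Ep Q^{\otimes n})\to0,\qquad
 \Pr\bigl\{W_2^2(P,Q)\geq ck^{-2}n^{-2\theta_d-2\eta}\bigr\}\to1.
\end{equation}
In both cases below, $dQ=\{1+\delta(f-Pf)\}\,dP$, where $\delta\to0$ and $f$ is
constant on each cluster with $|f|\leq1$. Suppose that
$|f(x)-f(y)|\leq\Lambda|x-y|^2$ on the union of the clusters. Integrating
against an optimal coupling then gives
\begin{equation}\label{eq:cost}
 W_2^2(P,Q)\geq\Lambda^{-1}\int f\,d(Q-P)=\Lambda^{-1}\delta\Var_Pf.
\end{equation}

\emph{The case $d=3$.} On each cluster, let $f$ be the first coordinate of one
of its points. Take $\delta=n^{-1/2-\eta}$. Then
$\chi^2(Q^{\otimes n},P^{\otimes n})\leq(1+\delta^2)^n-1\to0$. For $x,y$ in
distinct clusters we have $|x-y|\geq h$, so
\[
 |f(x)-f(y)|\leq|x-y|+8H\leq9Hh^{-2}|x-y|^2.
\]
The density of $P$ is at most $8$ and $|f(x)-x_1|\leq4H$, so $\Var_Pf\geq c$
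for large $n$. Now \eqref{eq:cost} gives
$W_2^2(P,Q)\geq c\delta H/k^2=ck^{-2}n^{-5/6-2\eta}$. Since $2\theta_3=5/6$,
this is \eqref{eq:goal}.

\emph{The case $4\leq d\leq7$.} Let the values $f_i$ on the clusters be
independent uniform signs, and take $\delta=n^{-1/4}$. The cluster masses $m_i$
satisfy $\sum_im_i^2\leq8(4H)^d$. Let $f'$ be an independent copy of $f$.
Integrating first over $f'$ gives
\begin{align*}
 1+\chi^2(\Ep Q^{\otimes n},P^{\otimes n})
 &=\Ep\Bigl(1+\delta^2\sum_im_i(f_i-Pf)f_i'\Bigr)^n\\
 &\leq\exp\Bigl(2n^2\delta^4\sum_im_i^2\Bigr)\leq\exp(Cn^{-d\eta})\to1.
\end{align*}
Since $\Ep(Pf)^2=\sum_im_i^2\to0$, we have $\Var_Pf=1-(Pf)^2\geq1/2$ with
probability tending to one. On this event, \eqref{eq:cost} with
$\Lambda=2h^{-2}$ gives
\[
 W_2^2(P,Q)\geq\delta h^2/4=\tfrac14k^{-2}n^{-1/4-2/d-2\eta}.
\]
Since $2\theta_d=1/4+2/d$, this is again \eqref{eq:goal}.

\emph{Conclusion.} Put $t=n^{-\theta_d-2\eta}$. For a sequence of balls that is
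honest over $\cU$, Lemma~\ref{lem:reduction} and \eqref{eq:goal} give
$\Pp_{P,P}\{\widehat R\leq t\}\leq2\alpha+o(1)$, uniformly over the possible
values $P$ of $P^{(1)}$. Average over $P^{(1)}$ and apply
Proposition~\ref{prop:walls}(c). The same bound then holds for some value $P$
of $P^{(0)}$. This measure has a density between $1/2$ and $2$, and
\[
 \Pp_{P,P}\{\widehat R>n^{-\theta_d-2\eta}\}\geq1-2\alpha-o(1).
\]
Since $1-2\alpha>\alpha$ and $\eta$ can be arbitrarily small, the theorem
follows.
\end{proof}

\appendix

\section{Spline background and notation}\label{app:splines}

Let $N_0=\lceil\bar s\rceil+2$. For $j\geq0$, let $\Sp_j$ be the space of
tensor-product splines on $\R^d$ of degree $N_0$ in each coordinate, with
simple knots at $2^{-j}\Z$. These spaces are nested, lie in $C^2(\R^d)$, and
contain the polynomials of degree at most $N_0$. The restriction $V_j$ of
$\Sp_j$ to $\Omega$ has dimension $(2^j+N_0)^d\leq C2^{jd}$. Recall $\omega_j$
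from \eqref{eq:omega}.

\begin{proposition}\label{prop:splines}
The following hold for every $j\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a linear map $\cI_j:C(\R^d)\to\Sp_j$ such that
\[
 \norm{\nabla^k(f-\cI_jf)}_\infty\leq C2^{-j(t-k)}[f]_t
\]
whenever $2\leq t\leq\bar s+1$, $k\in\{1,2\}$, and $k<t$.
\item $\sup_\Omega|\nabla v|^2\leq C2^{jd}\norm{\nabla v}_2^2$ for $v\in V_j$.
\item $\sup_\Omega|\Phi_j|^2\leq C2^{j(d-2)}$.
\item If $\mu$ has a density at most $a$ on $\Omega$ and
$\Sigma=\int\Phi_j\Phi_j^\top d\mu$, then $\tr\Sigma\leq Ca2^{j(d-2)}$ and
$\norm\Sigma_F\leq Ca\omega_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take a standard B-spline quasi-interpolant
\cite[Chapters~6 and~12]{Schumaker}. It reproduces polynomials of degree at
most $N_0$. Each of its coefficients is bounded by a constant times the
supremum of $|f|$ within distance $C2^{-j}$ of the support of the corresponding
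B-spline. Fix $x$ and subtract from $f$ its Taylor polynomial of degree
$\lceil t\rceil-1$ at $x$. The remainder has zero derivatives of order $k$ at
$x$, and it is at most $C2^{-jt}[f]_t$ within distance $C2^{-j}$ of $x$. Only a
bounded number of B-splines contain $x$ in their support, and their derivatives
of order $k$ are at most $C2^{jk}$. This gives (i).

For (ii) and (iii), use the equivalence of norms on polynomials of bounded
degree. After rescaling, it gives
$\norm f_{L^\infty(D)}\leq C2^{jd/q}\norm f_{L^q(D)}$ on each level-$j$ cell
$D$. Applying this with $q=2$ to the partial derivatives of $v$ proves (ii).
With $q=2d/(d-2)$, the Sobolev inequality gives
$\sup_\Omega|v|\leq C2^{j(d-2)/2}\norm v_{H^1}$. This proves (iii), because
$|\Phi_j(x)|$ is the supremum of $v(x)$ over the $H^1$ unit ball of $V_j$.

The quantities in (iv) do not depend on the choice of $H^1$-orthonormal basis.
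Choose one, $(v_k)$, that is also orthogonal in $L^2(dx)$, ordered so that
$\norm{v_k}_2$ is nonincreasing. The Neumann eigenvalues of $1-\Delta$ on
$\Omega$ are $1+\pi^2|z|^2$ for $z\in\Z_{\geq0}^d$, so the $k$th is at least
$ck^{2/d}$. The min--max principle gives $\norm{v_k}_2^2\leq Ck^{-2/d}$. Hence
\[
 0\preceq\Sigma\preceq Ca\operatorname{diag}\bigl(k^{-2/d}:1\leq k\leq\dim V_j\bigr).
\]
Summing $k^{-2/d}$ and $k^{-4/d}$ over $k\leq C2^{jd}$ proves (iv).
\end{proof}

\end{document}
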